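\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}{\mathbb{E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Macroscopic quantum coherence and atom losses at the bistability threshold of an attractive BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ attractive bosons in a double well, near the threshold for symmetry breaking and subject to one-, two- and three-body losses. Keeping all the modes of the trap, we prove that on the tunneling time scale $N^{1/3}$ the many-body master equation converges, for large $N$, to that of a single quartic oscillator with random momentum kicks and a randomly drifting barrier. The other modes decouple. If they are nonresonant, this remains true when they are thermally excited. At fixed scattering length the Schr\"odinger cat tolerates a loss of order $N^{1/3}$ atoms. A ramp of the scattering length raises this to order $N^{2/3}$, and in the limiting dynamics no ramp does better. For weak losses the tunneling oscillation is damped as $\exp(-{\rm const}\cdot t^3)$ by the shot noise of the atom number.
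\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) of attractive atoms in a double well loses its spatial symmetry above a critical coupling. This transition has been observed~\cite{Trenk}. Quantum mechanics allows a superposition of the two asymmetric states, or Schr\"odinger cat (SC), and an oscillation between them, known as macroscopic quantum coherence (MQC). The oscillation is fastest near the threshold, and it has to compete with the loss of atoms.

Montina and Arecchi~\cite{MA} computed the tunneling frequency for $^7$Li by diagonalizing a two-mode Hamiltonian. They treated losses separately, by removing atoms from two frozen product states. They found little decoherence near threshold, but a large frequency shift after the loss of a few atoms. They also suggested that only the collective degree of freedom needs to be cold.

In this paper we treat tunneling and losses together, with all modes, and derive the exact large-$N$ limit of the density matrix, Eq.~(\ref{main}). The limit shows that the frequency shift and the decoherence belong to two different scales, $N^{1/3}$ and $N^{2/3}$ lost atoms, and that the first obstacle can be removed. It contains a dephasing mechanism that is absent from Ref.~\cite{MA} and dominates for weak losses. It also proves, at fixed bath temperature and under a nonresonance condition, the suggested decoupling from the thermal modes.

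For the isolated two-mode model, the quartic oscillator and its $N^{-1/3}$ gap are known~\cite{Botet,Zin,Buon}. Losses in that model have been solved exactly when tunneling is switched off~\cite{SC98,Spehner,Paw17}, and Ref.~\cite{Paw17} proposes ways to counteract them. With tunneling they have been simulated~\cite{Paw11,Hato}. Multimode treatments linearize around a stable condensate~\cite{Bouchoule}, which fails at threshold. That losses act as random kicks, and that their shot noise speeds up the spreading of a condensate phase, was shown in Refs.~\cite{SC98,SCW}. Rigorous Bogoliubov theory concerns isolated gases, and either assumes a nondegenerate minimum~\cite{LNSS,BPS} or has errors growing exponentially in time~\cite{LNS}. We know of no earlier derivation of the dissipative dynamics at threshold, even for two modes.

Our proof uses the excitation representation of Ref.~\cite{LNSS}, quantum jump trajectories~\cite{DCM}, and the method of correctors familiar from adiabatic elimination~\cite{BHS}.

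\section{Threshold for symmetry breaking}

We set $\hbar=1$ and describe $n$ bosons by
\be
H_n=\sum_{i=1}^n H_{\rm at}^{(i)}+g\sum_{i<j}w(x_i-x_j).
\ee
Here $H_{\rm at}=-\nabla^2/2m+V$ has compact resolvent, and $V$ is real, bounded below and even under $x\to-x$. The pair potential $w$ is real, even and bounded, and $g>0$ sets its strength. Everything below also holds after projection on finitely many real, bounded modes of definite parity. In that case $w$ may be a contact attraction, and two modes give the Hamiltonian of Ref.~\cite{MA}.

Put $\lambda=(n-1)g$ and $(f_1,f_2)=\int f_1\,(w*f_2)$. The Gross-Pitaevskii (GP) energy per atom is
\be
{\cal E}[\psi]=\la\psi,H_{\rm at}\psi\ra+\tfrac{\lambda}{2}(|\psi|^2,|\psi|^2).
\ee
We assume that at $\lambda=\lambda_c$ there is an ordinary supercritical symmetry breaking, in the following sense.

(i) A real, even, normalized $u$ solves $Au=0$, where $A=H_{\rm at}+\lambda_c\,w*u^2-\mu$, and $A>0$ on $u^\perp$.

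(ii) Let $Bf=\lambda_c u\,[w*(uf)]$. The Hessian $L=A+2B$, projected on $u^\perp$, is nonnegative. Its kernel is spanned by one real, odd, normalized function $\xi$.

(iii) The coefficients $\alpha$ and $\beta$ of Eq.~(\ref{coef}) below are positive.

We call \emph{bath} the modes orthogonal to $u$ and $\xi$, and $\Pi$ the projector on them. The operators $A_b=\Pi A\Pi$ and $L_b=\Pi L\Pi$ are strictly positive on the bath.

To expand the energy we take $\lambda=\lambda_c(1+\ep^4r)$ and $\psi=(1-\|z\|^2)^{1/2}u+z$, with
\be\label{zeta}
z=\ep^2Q\,\xi+\ep^3(X+iY)+\tfrac{i}{2}\ep^4P\,\xi .
\ee
Here $Q,P$ are real numbers and $X,Y$ are real bath functions. With $\varrho=|\psi|^2-u^2$ we have exactly
\be
{\cal E}={\rm const}+\la z,Az\ra+(\lambda-\lambda_c)(u^2,\varrho)+\tfrac\lambda2(\varrho,\varrho).
\ee
Writing $\chi=\xi^2-u^2$,
\begin{align}
\varrho={}&2\ep^2Qu\xi+2\ep^3uX+\ep^4Q^2\chi+2\ep^5Q\xi X\nonumber\\
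&+\ep^6\left[X^2+Y^2-(\|X\|^2+\|Y\|^2)u^2-Q^3u\xi\right]\nonumber\\
&+O(\ep^7).
\end{align}
The terms of order $\ep^4$ and $\ep^5$ in ${\cal E}$ are $Q^2\la\xi,L\xi\ra$ and $2Q\la\xi,LX\ra$, and both vanish. Since $(f_1,f_2)=0$ for functions of opposite parity, we are left with
\be\label{class}
\ep^{-6}{\cal E}={\rm const}+H_b+\ep H^{(1)}+\ep^2H^{(2)}+O(\ep^3),
\ee
where
\begin{align}
H_b&=\la X,L_bX\ra+\la Y,A_bY\ra,\\
H^{(1)}&=2\la Q^2f+rf_0,X\ra+P\la\Pi A\xi,Y\ra,\\
H^{(2)}&=\tfrac14\la\xi,A\xi\ra P^2-\alpha_0rQ^2+\beta_0Q^4+QC_b .
\end{align}
The coefficients are
\begin{align*}
f&=\lambda_c\Pi\left[2\xi\,w*(u\xi)+u\,w*\chi\right],\\
f_0&=\lambda_c\Pi\left[u\,w*u^2\right],\\
\alpha_0&=-\lambda_c\left[(u^2,\chi)+2(u\xi,u\xi)\right],\\
\beta_0&=\lambda_c\left[\tfrac12(\chi,\chi)-2(u\xi,u\xi)\right],\\
C_b&=2\lambda_c(u\xi,X^2+Y^2)+4\lambda_c(uX,\xi X).
\end{align*}
Notice that $f$ and $f_0$ are even, that $\Pi A\xi$ is odd, and that each term of $C_b$ pairs an even bath mode with an odd one.

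Minimizing Eq.~(\ref{class}) over $X,Y$ gives, up to a constant, $\ep^2h(r)$ to leading order, with
\be\label{osc}
h(r)=\frac{P^2}{2m_*}-\alpha rQ^2+\beta Q^4,
\ee
\begin{align}
m_*&=2\la\xi,A^{-1}\xi\ra,\nonumber\\
\alpha&=\alpha_0+2\la f_0,L_b^{-1}f\ra,\label{coef}\\
\beta&=\beta_0-\la f,L_b^{-1}f\ra .\nonumber
\end{align}
For the mass we have used the Schur complement identity
\be\label{schur}
\la\xi,A\xi\ra-\la\Pi A\xi,A_b^{-1}\Pi A\xi\ra=\la\xi,A^{-1}\xi\ra^{-1}.
\ee
The system is bistable for $r>0$.

Conditions (i)--(iii) hold in a deep double well (compare Ref.~\cite{Kirr}). Let the two lowest states $u_0,u_1$ of $H_{\rm at}$, even and odd, have a splitting $\delta\to0$. Suppose that the other levels stay at a finite distance, that $\int|u_1^2-u_0^2|\to0$, and that $I=-(u_0u_1,u_0u_1)$ stays above a positive constant. For $\lambda=O(\delta)$ the implicit function theorem gives an even solution $u=u_0+O(\delta)$. By first-order perturbation theory, the lowest odd eigenvalues of $A$ and $L$ are $\delta+o(\delta)$ and $\delta-2\lambda I+o(\delta)$. The other eigenvalues on $u^\perp$ stay positive. Hence (i) and (ii) hold at some $\lambda_c\simeq\delta/2I$. Since $f,f_0=O(\delta)$, we get $\alpha\simeq\beta\simeq\delta$ and $m_*\simeq2/\delta$, which gives (iii).

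\section{Macroscopic quantum coherence with all modes}

Let $N$ be the initial number of atoms and $\ep=N^{-1/6}$. We label an $n$-atom state by its excitations out of $u$~\cite{LNSS}. The $n$-atom space thus becomes the subspace $\cN\le n$ of the Fock space over $u^\perp$, where $\cN$ counts the excitations. We write the annihilation operator of the mode $\xi$ as
\be
a(\xi)=Q/\ep+i\ep P/2,\qquad [Q,P]=i,
\ee
and the bath field as $b=X+iY$. For real bath functions,
\be\label{ccr}
[\la f_1,X\ra,\la f_2,Y\ra]=\tfrac i2\la f_1,f_2\ra .
\ee
The Fock space is now the product of $L^2(\mathbb R,dQ)$ and the bath Fock space, with number operator $\cN_b$. We compare all states in this space.

Singling out one atom of an $n$-atom state is represented exactly by
\be\label{psi}
\hat\psi_n=u\,(1-\cN/n)_+^{1/2}+\hat z,\qquad \hat z=a/\sqrt n,
\ee
where $a$ is the field on $u^\perp$. This maps an $n$-atom state to a one-atom state times an $(n-1)$-atom state. Up to the factor $(N/n)^{1/2}$, $\hat z$ is the operator version of Eq.~(\ref{zeta}). The Hamiltonian reads
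\begin{align}
H_n={}&n\mu+\hat A-n\lambda_c\,\hat\psi_n^\dagger(w*u^2)\hat\psi_n\nonumber\\
&+\tfrac{n\lambda}{2}(\hat\psi_{n-1}\hat\psi_n)^\dagger w\,(\hat\psi_{n-1}\hat\psi_n),\label{Hn}
\end{align}
where $\hat A$ is the second quantization of $A$. We use these formulas on the whole Fock space; Eq.~(\ref{Hn}) leaves $\cN\le n$ invariant.

Remainders are measured with the norms
\be\label{norms}
\|\Phi\|_l=\|(1+Q^2+P^2+\cN_b)^l\Phi\|.
\ee
A vector is \emph{regular} if all of them are finite. An operator is $O(\ep^j)$ if it sends every $\Phi$ to a vector of norm at most $C\ep^j\|\Phi\|_l$, for some fixed $C$ and $l$.

We claim that, uniformly for bounded $r$, for $n/N=1+O(\ep^2)$ and for $\lambda/\lambda_c=1+\ep^4r+O(\ep^6)$,
\be\label{Hexp}
H_n=e_n+H_b+\ep H^{(1)}+\ep^2H^{(2)}+O(\ep^3).
\ee
Here $e_n$ is a real number depending on $n$ and $\lambda$, and the bath operators are normal ordered.

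First, we replace each square root by its Taylor polynomial of second degree in $\cN/n$. Each $\hat\psi$ changes $\cN$ by at most one, so it is uniformly bounded by a power of $1+\ep^2\cN$ and changes this weight by a bounded factor. Moreover,
$$
\ep^2\cN=Q^2+\ep^4P^2/4+\ep^2(\cN_b-1/2).
$$
The error in any product of $\hat\psi$'s is therefore $O((\cN/n)^3)=O(\ep^{12})$.

The last two terms of Eq.~(\ref{Hn}) are then $n$ times a polynomial in $\hat z,\hat z^\dagger$, with bounded kernels and invariant under inversion. We normal order it, replace $n-1$ by $n$, and symmetrize the products of $Q$ and $P$. Each correction is $1/n$ times another such polynomial. No traces arise, since every contraction in the normal ordering involves a factor $\hat z^\dagger\hat z=\cN/n$. An invariant polynomial is a constant plus $O(\ep^3)$, because its linear part contains only even modes and its other terms are $O(\ep^4)$. Thus $H_n$ agrees with the classical expression $n{\cal E}$ up to a number and $O(\ep^3)$.

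Finally, the term of degree $j$ in $a,a^\dagger$ carries the factor $n^{1-j/2}$. The terms with $j\neq0,2$ are $O(\ep)$, so replacing $n$ by $N$ in them costs $O(\ep^3)$. The $O(\ep^6)$ part of $\lambda$ contributes a number and $O(\ep^3)$. Equation~(\ref{class}) now gives Eq.~(\ref{Hexp}).

Equation~(\ref{psi}) also gives the meaning of $Q$. The population difference between the wells is
\be\label{imb}
\sum_i{\rm sgn}\,x_{i,1}=2N^{2/3}\left[\la u,{\rm sgn}(x_1)\xi\ra\,Q+O(\ep)\right].
\ee
Two peaks in $Q$ are thus about $N^{2/3}$ atoms apart, far more than the shot noise $N^{1/2}$.

We now eliminate the bath. Since $B$ is Hilbert-Schmidt and $A_b,L_b$ are strictly positive, a unitary Bogoliubov transformation turns $H_b$ into a sum of independent oscillators (Theorems 1 and 2 of Ref.~\cite{NNS}). Their modes have definite parity, and their frequencies are positive and have no finite accumulation point. The transformation and its inverse preserve the domain of every power of $\cN_b$~\cite{BPS}. Consequently the eigenvectors of $H_b$ are regular, and its reduced resolvents preserve regularity.

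We call a normalized eigenvector $\eta$ of $H_b$ \emph{admissible} if it is the ground state, or if no even mode has the same frequency as an odd mode. Let $E_b$ be its energy and $\Pi_E$ the projector on its eigenspace. A product of an even and an odd linear bath operator changes the energy by a sum or a difference of an even and an odd frequency. In either admissible case, therefore,
\be\label{nores}
\Pi_EC_b\,\eta=0,
\ee
and the same holds for any such product.

Losses will add to $H^{(1)}$ a term $-\la G,Y\ra$, with $G$ real and even. We include it now and write
\begin{gather}
\tilde H^{(1)}=2\la F,X\ra+\la J,Y\ra,\\
F=Q^2f+rf_0,\qquad J=P\,\Pi A\xi-G.\nonumber
\end{gather}
We look for a map $\cT(r)\phi=\phi\otimes\eta+\ep\cT_1\phi+\ep^2\cT_2\phi$, defined on Schwartz functions $\phi(Q)$, and a real number $e_*(r)$, such that
\begin{multline}\label{inter}
\left[H_b-E_b+\ep\tilde H^{(1)}+\ep^2(H^{(2)}-e_*)\right]\cT\phi\\
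=\ep^2\cT h(r)\phi+O(\ep^3).
\end{multline}
By Eq.~(\ref{ccr}), the operator
\be
S=2\la L_b^{-1}F,Y\ra-\la A_b^{-1}J,X\ra
\ee
satisfies $i[H_b,S]=-\tilde H^{(1)}$. The first order of Eq.~(\ref{inter}) is thus solved by $\cT_1\phi=iS(\phi\otimes\eta)$. The second order requires
\be\label{second}
(H_b-E_b)\cT_2\phi=\left(h+e_*-H^{(2)}-i\tilde H^{(1)}S\right)\phi\otimes\eta .
\ee
It can be solved if $\Pi_E$ annihilates the right side.

The anticommutator $\{\tilde H^{(1)},S\}=-i[H_b,S^2]$ has no matrix elements within the eigenspace. The commutator is
\be
\tfrac i2[\tilde H^{(1)},S]=-\la F,L_b^{-1}F\ra-\tfrac14\la J,A_b^{-1}J\ra+QC_b'.
\ee
The last term comes from $[Q^2,P]=2iQ$. It pairs an even with an odd bath operator, so it drops out together with $QC_b$ by Eq.~(\ref{nores}). The cross term between $G$ and $\Pi A\xi$ vanishes by parity. By Eqs.~(\ref{coef}) and (\ref{schur}), what remains of $H^{(2)}+i\tilde H^{(1)}S$ is exactly $h(r)+e_*$, with
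$$
e_*=-r^2\la f_0,L_b^{-1}f_0\ra-\tfrac14\la G,A_b^{-1}G\ra .
$$
The reduced resolvent then gives $\cT_2$, and Eq.~(\ref{inter}) is established.

The map $\cT$ is a finite sum of polynomials in $r,Q,P$, each multiplying a regular bath vector in the domain of $H_b$. Since $\hat A-H_b$ is bounded by one of the norms (\ref{norms}), $\cT\phi$ lies in the domain of $\hat A$. We shall also use $\partial_r\cT=O(\ep)$ and $\partial_r^2\cT=O(\ep^2)$.

\section{Losses and the large-$N$ limit}

A $k$-body loss, $k=1,2,3$, is specified by a bounded real operator $K_k$, commuting with inversion, which maps $k$ trapped atoms to the states of the escaping products. Background collisions give a constant $K_1$. Inelastic collisions give multiplication by the square root of a rate that depends on the $k$ positions. With finitely many modes one may take $K_kf(x)\propto f(x,\dots,x)$, which yields the local loss rates of Ref.~\cite{MA}.

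Let $\xi_k$ be the sum of the $k$ products obtained from $u^{\otimes k}$ by replacing one factor with $\xi$. For the channels that are present we assume $\nu_k=\|K_ku^{\otimes k}\|^2>0$, and we define $\theta_k=\nu_k^{-1/2}\|K_k\xi_k\|$ and
\be
\bar\nu=\sum_kk\nu_k,\quad v=\sum_kk^2\nu_k,\quad D=\sum_k\nu_k\theta_k^2 .
\ee
In the slow time $\tau=\ep^2t=N^{-1/3}t$, the $n$-atom blocks of the density matrix obey the Lindblad equation
\begin{align}
\partial_\tau\rho_n={}&-i\ep^{-2}[H_n,\rho_n]-\tfrac12\sum_kR_k(n)\{j_k^\dagger j_k,\rho_n\}\nonumber\\
&+\sum_kR_k(n+k)\,{\rm Tr}_{\rm out}\,j_k\rho_{n+k}j_k^\dagger .\label{lind}
\end{align}
The trace is over the products, and
\begin{align}
j_k&=\nu_k^{-1/2}K_k\,\hat\psi_{n-k+1}\cdots\hat\psi_n,\\
R_k(n)&=\Lambda_N\nu_k\ep^{-4}\,n(n-1)\cdots(n-k+1)/N^k .
\end{align}
The loss strength $\Lambda_N$ is assumed to converge to a finite $\Lambda\ge0$. Let $\bar n(\tau)$ solve the rate equation $\dot{\bar n}=-\sum_kkR_k(\bar n)$, with $\bar n(0)=N$. The number of atoms lost is then
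\be\label{lost}
M=N-\bar n\simeq\Lambda_N\bar\nu\tau N^{2/3}.
\ee
We measure the deviation from the mean by $\zeta=\ep^2(n-\bar n)$.

The coupling $g$ may depend on $n$ and, continuously, on time. We require that, uniformly for bounded $\tau$ and $\zeta$,
\be\label{prot}
\lambda/\lambda_c=1+\ep^4r+O(\ep^6),\qquad r=r_0(\tau)+\kappa\zeta,
\ee
where $r_0$ is continuously differentiable and $\kappa$ is 0 or 1. This covers three protocols.

(a) \emph{Fixed scattering length.} Take $g=\lambda_c(1+\ep^4r_*)/(N-1)$ and $\Lambda_N=\Lambda_1\ep^2$. Then $r_0=r_*-\Lambda_1\bar\nu\tau$ and $\kappa=1$.

(b) \emph{Ramp.} Take $g=\lambda_c(1+\ep^4r_0)/(\bar n-1)$. Then $\kappa=1$. This needs no measurement during the evolution.

(c) \emph{Counting.} Count the lost atoms and take $g=\lambda_c(1+\ep^4r_0)/(n-1)$. Then $\kappa=0$.

To describe the limit, consider bounded, piecewise continuous paths $r(\tau)$ and $p(\tau)$, with $p(0)=0$. Let $U_\tau=e^{ip(\tau)Q}\tilde U_\tau$, where $\tilde U_\tau$ is the propagator of $h(r)$ with $P$ replaced by $P+p$. Thus $U_\tau$ is the evolution under $h(r)$ interrupted by momentum kicks $dp$.

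This evolution is well defined. Put $Z=1+h(0)$ and give $Q$ and $P$ the weights 1 and 2. A commutator lowers the weight by 3, and polynomials of weight at most $4l$ are $Z^l$-bounded. Hence $[Z^l,P]$ and $[Z^l,Q^2]$ are $Z^l$-bounded. Under such commutator bounds, Theorem 1.2 of Ref.~\cite{MR} gives, on each interval of continuity, a unitary propagator that preserves the domains of all $Z^l$, and so the Schwartz space. Differentiating the norm, we find
\be\label{growth}
\|Z^l\tilde U_\tau\phi\|\le e^{C_l\int_0^\tau(|r|+|p|)}\|Z^l\phi\| .
\ee
By Duhamel's formula, $U_\tau\phi$ depends continuously on the paths in the supremum norm.

Now take two independent standard Brownian motions $W_1,W_2$, and set
\be\label{brown}
\zeta=\sqrt{\Lambda v}\,W_1,\quad p=\sqrt{\Lambda D}\,W_2,\quad r=r_0+\kappa\zeta .
\ee
For a density matrix $\sigma_0$ of the oscillator, let $\sigma(\tau)=\av\,U_\tau\sigma_0U_\tau^\dagger$, where $\av$ denotes the average. By It\^o's formula, $\sigma(\tau)$ is the integral over $\zeta$ of the solution of
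\be\label{limit}
\partial_\tau\sigma=-i[h(r_0+\kappa\zeta),\sigma]-\frac{\Lambda D}{2}[Q,[Q,\sigma]]+\frac{\Lambda v}{2}\partial_\zeta^2\sigma
\ee
that starts from $\sigma_0\delta(\zeta)$. Our main result is the following.

\emph{Assume (i)--(iii) and Eq.~(\ref{prot}). Let the gas start with $N$ atoms, in a state that converges in trace norm to $\sigma_0\otimes\rho_b$, where $\sigma_0$ is arbitrary and $\rho_b$ is a mixture of admissible bath states. Then, for every $T$,}
\be\label{main}
\lim_{N\to\infty}\,\sup_{\tau\le T}\Big\|\sum_n\rho_n(\tau)-\sigma(\tau)\otimes\rho_b\Big\|_1=0 .
\ee

Initial states of this kind are obtained by restricting $\sigma_0\otimes\rho_b$ to $\cN\le N$ and normalizing. Both evolutions are linear and contract the trace norm. It is therefore enough to prove Eq.~(\ref{main}) for the normalized restriction of $\phi(0)\otimes\eta$, with $\phi(0)$ a Schwartz function and $\eta$ admissible.

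We begin by expanding the jump operators. The vector $c_k=\nu_k^{-1/2}K_ku^{\otimes k}$ is real, even and normalized. The vector $\nu_k^{-1/2}K_k\xi_k=\theta_ko_k$ defines a real, odd unit vector $o_k$ (we put $o_k=0$ if $\theta_k=0$). From Eq.~(\ref{psi}),
$$
\hat\psi=u+\ep^2Q\xi+\ep^3b-\tfrac12\ep^4Q^2u+O(\ep^4)\,\xi+O(\ep^5).
$$
By parity, the components of $j_k$ along $c_k$ and $o_k$ are
\begin{align}
j_k^c&=1+\ep^3\la\gamma_k,b\ra+\ep^4s_kQ^2+O(\ep^5),\label{jc}\\
j_k^o&=\ep^2\theta_kQ+O(\ep^3).\label{jo}
\end{align}
Here $\gamma_k$ is a real, even bath function and $s_k$ is a real number. The rest of $j_k$ is $O(\ep^3)$, so that
\be\label{jj}
j_k^\dagger j_k=1+2\ep^3\la\gamma_k,X\ra+\ep^4(2s_k+\theta_k^2)Q^2+O(\ep^5).
\ee
The adjoints of Eqs.~(\ref{jc}) and (\ref{jo}) hold in the same sense. We use the combinations $j_k^\pm=j_k^c\pm ij_k^o$. To leading order they act as the kicks $e^{\pm i\ep^2\theta_kQ}$.

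Next we introduce a classical Markov process. Events of type $(k,\pm)$ occur at the rate $R_k(n)/2$. Each of them changes $n$ by $-k$ and $p$ by $\pm\ep^2\theta_k$. The process drives two random vectors.

The first is a many-body vector $\Psi$, starting from the initial state. At an event it jumps to $j_k^\pm\Psi$, and between events
\be
\partial_\tau\Psi=-i\ep^{-2}H_n\Psi-\tfrac12\sum_kR_k(j_k^\dagger j_k-1)\Psi .
\ee
The average of $|\Psi\ra\la\Psi|$, resolved in $n$, solves Eq.~(\ref{lind}) with ${\rm Tr}_{\rm out}$ restricted to $c_k$ and $o_k$. The omitted part is a completely positive map. The Dyson series then gives
\be\label{order}
\av\,|\Psi\ra\la\Psi|\le\sum_n\rho_n .
\ee
For the same reason $\|\Psi\|^2$ is a supermartingale, so its average is at most 1 at any bounded stopping time.

The second is the trial vector
\be
\Phi=e^{-i\vartheta}\,\cT(r)\phi,\qquad\phi=U_\tau\phi(0).
\ee
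It is built with the paths $r=r_0+\kappa\zeta$ and $p$ of the Markov process, with $G=\Lambda_N\sum_k\nu_k\gamma_k$, and with the continuous phase defined by $\vartheta(0)=0$ and $\dot\vartheta=\ep^{-2}(e_n+E_b)+e_*(r)$.

Fix a large $\Gamma$ and stop the process at the first time $\tau_\Gamma$ at which $|\zeta|$ or $|p|$ exceeds $\Gamma$. Up to the smaller of $\tau_\Gamma$ and $T$ we have $n/N=1+O(\ep^2)$, and $\phi$ stays in a bounded set of Schwartz functions by Eq.~(\ref{growth}). The estimates that follow are therefore uniform, with constants depending on $\Gamma$ and $T$.

The process has at most $N$ jumps and bounded rates, and $\Phi$ is in the domain of $H_n$. By Dynkin's formula, the drift of the overlap $\la\Phi,\Psi\ra$ is $\la{\cal R},\Psi\ra$, where
\begin{multline}\label{resid}
{\cal R}=\partial_\tau\Phi+i\ep^{-2}H_n\Phi\\
+\frac12\sum_kR_k\Big[\sum_\pm(j_k^\pm)^\dagger\Phi_k^\pm-(1+j_k^\dagger j_k)\Phi\Big].
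\end{multline}
Here $\Phi_k^\pm$ is the value of $\Phi$ after the event $(k,\pm)$, and $\partial_\tau$ is the derivative between events. We show that ${\cal R}=O(\ep)$, omitting the common phase from now on.

An event changes $r$ to $r'=r-\kappa k\ep^2$. Using Eqs.~(\ref{jc}) and (\ref{jo}),
\begin{align*}
\tfrac12\sum_\pm&(j_k^\pm)^\dagger\Phi_k^\pm\\
={}&j_k^{c\dagger}\cT(r')\cos(\ep^2\theta_kQ)\phi+j_k^{o\dagger}\cT(r')\sin(\ep^2\theta_kQ)\phi\\
={}&\left[1+\ep^3\la\gamma_k,X-iY\ra+\ep^4(s_k+\tfrac12\theta_k^2)Q^2\right]\cT\phi\\
&-\kappa k\ep^2\,\partial_r\cT\phi+O(\ep^5).
\end{align*}
When we subtract $\frac12(1+j_k^\dagger j_k)\cT\phi$, the terms in $1$, $X$ and $Q^2$ cancel by Eq.~(\ref{jj}). Since $R_k=\Lambda_N\nu_k\ep^{-4}[1+O(\ep^2)]$, the second line of Eq.~(\ref{resid}) equals
\be\label{line2}
-i\ep^{-1}\la G,Y\ra\cT\phi-\kappa\ep^2\sum_kkR_k(n)\,\partial_r\cT\phi+O(\ep).
\ee
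Between events,
\begin{align}
\partial_\tau\Phi&=-i\dot\vartheta\,\cT\phi-i\cT h(r)\phi+\dot r\,\partial_r\cT\phi,\\
\dot r&=\dot r_0+\kappa\ep^2\sum_kkR_k(\bar n).\nonumber
\end{align}
We have $R_k(n)-R_k(\bar n)=O(1)$ and $\partial_r\cT=O(\ep)$, so the two terms in $\partial_r\cT$ add up to $O(\ep)$. By Eq.~(\ref{Hexp}), the remaining terms of ${\cal R}$ are, up to $O(\ep)$, $i\ep^{-2}$ times the difference between the left side of Eq.~(\ref{inter}) and $\ep^2\cT h\phi$. Hence ${\cal R}=O(\ep)$.

The initial overlap is $1+O(\ep)$, and so is its average at the time $\min(\tau,\tau_\Gamma)$. At that time $\|\Phi\|=1+O(\ep)$ and $\av\|\Psi\|^2\le1$, so
\be
\av\,\|\Psi-\Phi\|^2=O(\ep).
\ee
Let $\rho'$ be the average of $|\Psi\ra\la\Psi|$ restricted to the event $\tau<\tau_\Gamma$. It is within $O(\ep^{1/2})$ of the corresponding average of $|\phi\ra\la\phi|\otimes|\eta\ra\la\eta|$. By Eq.~(\ref{order}), $\sum_n\rho_n-\rho'$ is positive, so its trace norm is $1-{\rm Tr}\rho'$. We conclude that
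\begin{multline}\label{almost}
\Big\|\sum_n\rho_n-\av\,|\phi\ra\la\phi|\otimes|\eta\ra\la\eta|\Big\|_1\\
\le2\,{\rm Prob}(\tau_\Gamma\le T)+C_{\Gamma,T}\,\ep^{1/2}.
\end{multline}

It remains to take the limit of the classical process. The variable $p$ is a martingale. The variable $\zeta$ is a martingale plus the integral of the drift
$$
\ep^2\sum_kk[R_k(\bar n)-R_k(n)]=O(\ep^2|\zeta|).
$$
The predictable quadratic variations grow at the bounded rates $\ep^4\sum_k\theta_k^2R_k$ and $\ep^4\sum_kk^2R_k$. The inequalities of Doob and Gronwall then give ${\rm Prob}(\tau_\Gamma\le T)\le C/\Gamma^2$, uniformly in $N$. In particular $n/N\to1$ in probability, and the two rates tend to $\Lambda D$ and $\Lambda v$. The covariation vanishes because the two signs are equally likely, and the jumps are $O(\ep^2)$.

These are the hypotheses of the martingale central limit theorem (Ref.~\cite{EK}, Theorem 7.1.4). Thus $(\zeta,p)$ converges in law to the Brownian motions (\ref{brown}). By Skorokhod's representation we may take the convergence to be almost sure and uniform on $[0,T]$. The continuity of $U_\tau$ in the paths gives $\av|\phi\ra\la\phi|\to\sigma(\tau)$, uniformly in trace norm. Letting first $N\to\infty$ and then $\Gamma\to\infty$ in Eq.~(\ref{almost}), we have proved Eq.~(\ref{main}).

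\section{Observability of MQC}

Let $E_0(r)<E_1(r)$ be the two lowest levels of $h(r)$, and $\omega=E_1-E_0$. We choose their eigenfunctions $\phi_0,\phi_1$ positive for $Q>0$. For sufficiently large $r$, the states $(\phi_0\pm\phi_1)/\sqrt2$ are concentrated on opposite sides. We start from $\phi(0)=(\phi_0+\phi_1)/\sqrt2$. Without losses the gas oscillates at the frequency $\omega N^{-1/3}$, and after a quarter period it is in the SC state $(\phi_0-i\phi_1)/\sqrt2$.

At fixed scattering length, protocol (a), we have $\Lambda=0$. The limit is then unitary, with Hamiltonian $h(r_*-M/N^{1/3})$. A loss of order $N^{1/3}$ atoms causes no decoherence at all, but the frequency drifts, and the barrier disappears when $M=r_*N^{1/3}$. This is the frequency shift noticed in Ref.~\cite{MA}.

Protocols (b) and (c) remove the drift. Take $r_0$ constant. We claim that in the limit dynamics the probability of $Q>0$ is
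\begin{multline}\label{vis}
P_+(\tau)=\frac12+{\cal V}\,e^{-\kappa\,\omega'^2\Lambda v\tau^3/6}\cos\omega\tau\\
+O\big(\sqrt{\Lambda\tau}+\kappa\Lambda\tau^2\big),
\end{multline}
uniformly in $\Lambda$ and $\tau$. Here ${\cal V}=\int_0^\infty\phi_0\phi_1\,dQ$, $\omega'=d\omega/dr$, and all coefficients are evaluated at $r_0$.

To see this, we compare the solution of the It\^o equation
$$
d\phi=-ih(r)\phi\,d\tau+iQ\phi\,dp-\tfrac12\Lambda DQ^2\phi\,d\tau
$$
with the adiabatic state
$$
\phi_{\rm ad}=\frac1{\sqrt2}\sum_{j=0,1}e^{-i\int_0^\tau E_j(r)}\phi_j(r).
$$
The levels are simple, and the eigenfunctions are analytic in $r$. In the drift of $\la\phi_{\rm ad},\phi\ra$ the Hamiltonian terms cancel. Since $\zeta$ and $p$ are independent, what is left is
$$
\tfrac12\Lambda\left\la(\kappa v\,\partial_r^2-DQ^2)\phi_{\rm ad},\phi\right\ra,
$$
where $\partial_r$ acts on the eigenfunctions only. This is $O(\Lambda)$ as long as $|\zeta|\le1$. By Doob's inequality, $|\zeta|$ exceeds 1 before time $\tau$ with probability at most $\Lambda v\tau$. Therefore
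\be\label{adiab}
\av\,\|\phi-\phi_{\rm ad}\|^2\le C\Lambda\tau .
\ee
In the state $\phi_{\rm ad}$ the probability of $Q>0$ is $\frac12+{\cal V}(r)\cos\int_0^\tau\omega(r)$. For $|\zeta|\le1$ we have ${\cal V}(r)={\cal V}+O(|\zeta|)$, and the phase is $\omega\tau+\kappa\omega'\int\zeta+O(\kappa\int\zeta^2)$. The integral $\int_0^\tau\zeta$ is Gaussian with variance $\Lambda v\tau^3/3$, and $\av\int_0^\tau\zeta^2=\Lambda v\tau^2/2$. Averaging gives Eq.~(\ref{vis}).

The damping cannot be avoided by tuning $r_0$. For $Q>0$ the Wronskian $\phi_0\partial_Q\phi_1-\phi_1\partial_Q\phi_0$ has derivative $-2m_*\omega\phi_0\phi_1<0$, and it vanishes at infinity. It is thus positive, so $\phi_1^2/\phi_0^2$ increases with $|Q|$. Hence $\omega'=-\alpha(\la Q^2\ra_1-\la Q^2\ra_0)<0$.

With the ramp and weak losses, the oscillation decays at $\tau\sim\Lambda^{-1/3}$, where the error in Eq.~(\ref{vis}) is only $O(\Lambda^{1/3})$. The cause is the shot noise of the atom number, which acts well before the kicks do. By Eq.~(\ref{lost}), one can observe $N_p$ periods while losing a number of atoms of order $N^{2/3}/N_p^2$. With counting, Eq.~(\ref{adiab}) shows that the SC keeps any prescribed fidelity until $M={\rm const}\cdot N^{2/3}$, however many periods have elapsed.

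We now show that the order $N^{2/3}$ cannot be exceeded. We measure the coherence between regions a distance $\ell$ apart by
\be
{\cal C}_\ell^2=4\int_{Q>\ell/2}\int_{Q'<-\ell/2}|\sigma(Q,Q')|^2\,dQ'dQ .
\ee
It equals 1 for a balanced pure SC supported in these regions, and 0 for the corresponding mixture.

Fix the path $r(\tau)$ and average over $p$ only. For a finite mixture of Schwartz functions, Eq.~(\ref{growth}) justifies differentiating the purity. As usual for position decoherence~\cite{JZ},
\be
\frac{d}{d\tau}{\rm Tr}\,\sigma^2=-\Lambda D\,\|[Q,\sigma]\|_{\rm HS}^2\le-\frac{\Lambda D\ell^2}{2}\,{\cal C}_\ell^2,
\ee
because the kernel of $[Q,\sigma]$ is $(Q-Q')\sigma(Q,Q')$. The purity lies between 0 and 1, so for $\Lambda D>0$ we have $\int_0^\infty{\cal C}_\ell^2d\tau\le2/(\Lambda D\ell^2)$. The bound survives the average over $r$ by convexity, and extends to every $\sigma_0$ by density. In terms of lost atoms it reads
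\be\label{nogo}
\int{\cal C}_\ell^2\,dM\le M_*\equiv\frac{2\bar\nu}{D\ell^2}\,N^{2/3}.
\ee
This holds for every initial state, every ramp $r_0(\tau)$ and every $\Lambda>0$, with or without counting. The kicks alone would damp the coherence between the points $\pm\ell/2$ as $e^{-M/M_*}$, so the bound has the right order.

The two GP functions with $Q=\pm\ell/2$ have overlap $1-\ep^4\ell^2/2$. The tolerance defined in Ref.~\cite{MA} is accordingly $N_d=2N^{2/3}/\ell^2$, and $M_*=(\bar\nu/D)N_d$. For uniform one-body losses the two agree. For local $k$-body losses,
\be
\frac{D}{\bar\nu}=k\,\frac{\int u^{2k-2}\xi^2}{\int u^{2k}},
\ee
which reduces to $k$ when $|\xi|\simeq|u|$, as in a deep double well. For the two- and three-body processes considered in Ref.~\cite{MA}, the overlap argument thus overestimates the tolerance by a factor of two or three.

Finally, Eq.~(\ref{limit}) does not depend on $\rho_b$. If no even bath frequency coincides with an odd one, $\rho_b$ may be a Gibbs state at any fixed temperature. All the results above then remain valid at a bath temperature of the order of the trap frequency, which is $N^{1/3}$ times the tunnel splitting. Only the coordinate $Q$ has to be cold.

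\section{Conclusion}

We have derived from the many-body master equation the large-$N$ dynamics of a lossy attractive condensate at its bistability threshold. It is a quartic oscillator with two independent noises, whose coefficients follow from the symmetric GP solution and its linearization. A ramp of the scattering length raises the number of atoms that the SC can lose from order $N^{1/3}$ to order $N^{2/3}$, which is the largest order the limit dynamics allows. The cubic damping law (\ref{vis}) is a direct experimental test of the result.

Three restrictions should be kept in mind. The theorem is asymptotic, and gives no error bar at the few hundred atoms of Ref.~\cite{MA}. With infinitely many modes it needs a bounded pair potential, so it does not cover a three-dimensional contact attraction, which can collapse. It also assumes a known initial atom number and a prepared state of the coordinate $Q$; we have not analyzed the preparation.

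\end{document}
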